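\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\widetilde{O}}
\newcommand{\wtomega}{\widetilde{\Omega}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Scan}{\textnormal{\textsc{Edge-Scan}}}
\newcommand{\Collide}{\textnormal{\textsc{Collide}}}
\newcommand{\Prune}{\textnormal{\textsc{Prune}}}
\newcommand{\Chk}{\textnormal{\textsc{Check}}}

\title{Boolean Unateness Testing with\\ $\wto\big((n/\eps)^{2/3}+\sqrt n/\eps\big)$ Adaptive Queries}
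\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that unateness of a Boolean function $f\colon\{0,1\}^n\to\{0,1\}$ can be tested adaptively, with one-sided error, using $O\big(((n/\eps)^{2/3}+\sqrt n/\eps)\log n\big)$ queries. The best previous bounds were $\wto(n^{2/3}/\eps^2)$, by Chen and Waingarten, and $O(n/\eps)$, by Baleshzar, Chakrabarty, Pallavoor, Raskhodnikova and Seshadhri. We also prove a lower bound of $\wtomega((n/\eps)^{2/3})$ for $\eps\ge n^{-1/2}$, so in this range the query complexity is determined up to polylogarithmic factors in both parameters. For smaller inverse-polynomial $\eps$ our bound is tight up to a factor $n^{c}$, for every constant $c>0$. The same method tests monotonicity with $O(\sqrt n\log n/\eps)$ adaptive queries, improving the $\wto(\sqrt n/\eps^2)$ bound of Khot, Minzer and Safra. The main tool is a subroutine, the \emph{edge scan}, which can find every bi-chromatic edge from at least one of its endpoints.
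\end{abstract}

\section{Introduction}

A function $f\colon\{0,1\}^n\to\{0,1\}$ is \emph{monotone} if it is non-decreasing in each variable, and \emph{unate} if it becomes monotone once some of its variables are negated. Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS00} asked how many queries are needed to tell functions with one of these properties from functions that are $\eps$-far from it. For monotonicity, the best known general bounds are $O(n/\eps)$ \cite{GGLRS00} and $\wto(\sqrt n/\eps^2)$ \cite{KMS18}. The exponent of $n$ in the latter cannot be lowered, even by adaptive algorithms \cite{CCCPS25}.

For unateness, \cite{GGLRS00} gave an $O(n^{3/2}/\eps)$-query tester. Like all later testers it looks for an \emph{edge violation}: a monotone edge and an anti-monotone edge in the same direction. The bound was brought down to $\wto(n/\eps)$ in \cite{KS16,CS16} and to $O(n/\eps)$ in \cite{BCPRS17}. Chen, Waingarten and Xie \cite{CWX17b} obtained the first sublinear dependence on $n$, with $\wto(n^{3/4}/\eps^2)$ adaptive queries. Chen and Waingarten \cite{CW19} improved this to $\wto(n^{2/3}/\eps^2)$.

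As for lower bounds, when $\eps$ is a small constant every tester needs $\wtomega(n^{2/3})$ queries \cite{CWX17a}, and a non-adaptive one-sided tester needs $\wtomega(n)$ \cite{CWX17a,BCPRS17b}. Thus the exponent of $n$ is known for constant $\eps$, but the joint dependence on $n$ and $\eps$ has remained open. At $\eps=n^{-1/3}$, for example, the best upper bound was $O(n^{4/3})$ and the best lower bound was $\wtomega(n^{2/3})$.

\paragraph{Our Contribution.} We determine this joint dependence. Our main result is the following tester.

\begin{theorem}[Main]\label{thm:main}
There is an adaptive algorithm that, given $\eps\in(0,1)$ and query access to $f\colon\{0,1\}^n\to\{0,1\}$, makes
\[
O\left(\left(\Big(\frac n\eps\Big)^{2/3}+\frac{\sqrt n}{\eps}\right)\log n\right)
\]
queries, accepts every unate $f$, and rejects every $f$ that is $\eps$-far from unate with probability at least $2/3$.
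\end{theorem}

The first term dominates when $\eps\ge n^{-1/2}$. The bound is $o(n/\eps)$ for every $\eps$, and it saves a factor of at least $1/\eps$ over \cite{CW19}. At $\eps=n^{-1/3}$ it is $O(n^{8/9}\log n)$. For constant $\eps$ it is $O(n^{2/3}\log n)$, with one logarithm in place of the polylogarithmic factor of \cite{CW19}. A part of the algorithm is itself a faster monotonicity tester.

\begin{theorem}\label{thm:mono}
Monotonicity of Boolean functions has an adaptive one-sided tester that makes $O(\sqrt n\log n/\eps)$ queries.
\end{theorem}

Belovs and Blais \cite{BB15} gave a quantum monotonicity tester with $\wto(n^{1/4}/\sqrt\eps)$ queries, a super-quadratic speedup over the known classical testers when $\eps$ is small. Theorem~\ref{thm:mono} reduces that gap to a quadratic one.

Both of our theorems are close to optimal.

\begin{theorem}\label{thm:lower}
The following hold for adaptive testers with two-sided error.
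\begin{enumerate}
\item There is a constant $\eps_0>0$ such that for $n^{-1/2}\le\eps\le\eps_0$, testing unateness requires $\Omega\big((n/\eps)^{2/3}/\log^{12}n\big)$ queries.
\item For every constant $c>0$ and $2^{-n/2}\le \eps\le n^{-1/2}$, testing unateness requires
\[
\Omega\left(\frac{n^{1/2-c}}{\eps\sqrt{\log(1/\eps)}}\right)
\]
queries. The same bound holds for monotonicity whenever $2^{-n/2}\le\eps\le\eps_c/4$, where $\eps_c>0$ is a constant depending only on $c$.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{thm:lower} by reductions from the constant-$\eps$ lower bounds of \cite{CWX17a} and \cite{CCCPS25}. Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & Previous upper bound & Upper (this work) & Lower (this work)\\
\hline\hline
Unateness, $\eps\ge n^{-1/2}$ & $\wto(\min\{n^{2/3}/\eps^2,\,n/\eps\})$ & $O((n/\eps)^{2/3}\log n)$ & $\wtomega((n/\eps)^{2/3})$\\
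\hline
Unateness, $\eps\le n^{-1/2}$ & $O(n/\eps)$ & $O(\sqrt n\log n/\eps)$ & $\wtomega(n^{1/2-c}/\eps)$\\
\hline
Monotonicity & $\wto(\min\{\sqrt n/\eps^2,\,n/\eps\})$ & $O(\sqrt n\log n/\eps)$ & $\wtomega(n^{1/2-c}/\eps)$\\
\hline
\end{tabular}
\caption{Adaptive query complexity. The lower bounds hold in the ranges given in Theorem~\ref{thm:lower}.}\label{tab}
\end{table}

Our tester builds on three earlier ideas. From \cite{CWX17b} it takes the plan of fixing a random set of directions and applying the birthday paradox inside it. From \cite{CW19} it takes the step of first pruning the influential directions from this set. Its analysis rests on the robust directed isoperimetric inequality of Khot, Minzer and Safra \cite{KMS18}, in the sharp form proved in \cite{PRW22}. The new ingredients are the edge scan and a dual, weighted form of the inequality suited to unateness. Unlike the two-round tester of \cite{CWX17b}, ours uses many rounds of adaptivity.

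\subsection{Adaptive edge search versus edge scan}

The adaptive edge search of \cite{CWX17b} receives a point $x$ and a set $S$ of directions. It is guaranteed to find a bi-chromatic edge $\{x,x^{(i)}\}$, $i\in S$, when both endpoints are \emph{persistent}, meaning that their values rarely change when other coordinates of $S$ are flipped. If the useful edges touch only a $\sigma$ fraction of the cube, then $S$ must be small enough, or pruned well enough, that fewer than a $\sigma$ fraction of all points fail to be persistent. This requirement is the source of the factor $1/\eps^2$ in \cite{KMS18,CWX17b,CW19}. Persistence also underlies the adaptive $\wto(I_f/\eps^4)$-query monotonicity tester of \cite{CS19}, where $I_f$ is the total influence.

The edge scan gives up on no point. It first measures the smallest scale at which $x$ fails to be persistent. It then splits $S$ into blocks just below that scale and searches every block. This is expensive at sensitive points, but such points are rare: at a random point the expected cost is $O((1+I(S))\log n)$, where $I(S)$ is the total influence of the directions in $S$. The search from $x$ finds the edge $\{x,y\}$ provided that $y$ is at least as persistent as $x$. One of the two endpoints always wins this comparison. So \emph{every} bi-chromatic edge can be found from one of its ends, whatever $f$ and $S$ are. (For monotone functions, nearly uniform bi-chromatic edges were sampled by a different method in \cite{RV19}.)

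The proof of Theorem~\ref{thm:main} then has two steps. In the first we give each direction $i$ a \emph{score} $\nu_i$, with $\sum_i\nu_i=\Omega(\eps)$. The scores are defined so that $O(1/\|\nu_S\|_2)$ scans of a set $S$ produce an edge violation. They do not refer to any subroutine, and no bucketing is needed.

In the second step we choose a set $S$ of density $p$ and prune it with $\wto(pn)$ queries. This splits $S$ into a set $R$ of directions whose orientation we have seen and a set $L$ with $I(L)=O(1)$. One of the two carries score $\Omega(p\eps)$. If it is $L$, we wait for a collision. If it is $R$, we test monotonicity with respect to the orientations seen. Either search costs $\wto(\sqrt{n/p}/\eps)$ queries, and balancing this against $pn$ gives the theorem. The set $S$ can miss the score only if $\|\nu\|_2$ is large, in which case scanning all of $[n]$ is fast enough. Because the edge scan works for arbitrary sets, we never have to analyze how pruning affects persistence, which is the main difficulty in \cite{CW19}.

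\paragraph{Organization.} Section~\ref{sec:scan} presents the edge scan. Section~\ref{sec:scores} defines scores and states Lemma~\ref{lem:scores}, which bounds them from below. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:mono} from that lemma, and Section~\ref{sec:proof} proves the lemma. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$. For $S\subseteq[n]$, the point $x^{(S)}$ is $x$ with the coordinates in $S$ flipped, and $x^{(i)}=x^{(\{i\})}$. The edge $\{x,x^{(i)}\}$ has \emph{direction} $i$ and is \emph{bi-chromatic} if $f(x)\ne f(x^{(i)})$. A bi-chromatic edge is \emph{monotone} if $f(x)=x_i$ and \emph{anti-monotone} otherwise. We write $E_i^+$ and $E_i^-$ for the sets of monotone and anti-monotone edges in direction $i$. A subset \emph{of rate} $r$ contains each element independently with probability $r$. For $\nu\in\mathbb R^n$ we write $\nu(S)=\sum_{i\in S}\nu_i$, and $\nu_S$ is the restriction of $\nu$ to $S$.

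Let $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$ for uniform $x$. A function is \emph{$\eps$-far} from a property if it has distance at least $\eps$ from each function with the property. An \emph{$\eps$-tester} accepts functions with the property and rejects $\eps$-far functions, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects a function with the property.

An \emph{orientation} of $H\subseteq[n]$ is a vector $a\in\{+,-\}^H$. A function is \emph{$a$-monotone} if it is non-decreasing in each $i\in H$ with $a_i=+$ and non-increasing in each $i\in H$ with $a_i=-$. Let $D_f(a)$ be the distance from $f$ to the nearest $a$-monotone function, and put
\[
u_f(H)=\min_{a\in\{+,-\}^H}D_f(a),\qquad \Bad(a)=\bigcup_{i\in H}E_i^{-a_i}.
\]
So $u_f([n])$ is the distance of $f$ to unateness, and $\Bad(a)$ is the set of edges that contradict $a$. For $\rho\in\{0,1\}^{[n]\setminus H}$, let $f_\rho\colon\{0,1\}^H\to\{0,1\}$ be the corresponding restriction. The constraints on different restrictions do not interact, so
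\begin{equation}\label{eq:restrict}
D_f(a)=\E_\rho\big[D_{f_\rho}(a)\big].
\end{equation}

Let $\Inf_i=\Pr_x[f(x)\ne f(x^{(i)})]=2(|E_i^+|+|E_i^-|)/2^n$, let $I(S)=\sum_{i\in S}\Inf_i$, and let $I_f=I([n])$. Flipping the coordinates of a fixed set $B$ one at a time and taking a union bound gives
\begin{equation}\label{eq:flip}
\Pr_x\big[f(x)\ne f(x^{(B)})\big]\le I(B).
\end{equation}

As in \cite{CWX17b}, functions of large total influence are treated separately. Appendix~\ref{app:high} contains the proof of the next lemma.

\begin{lemma}\label{lem:high}
There is a non-adaptive algorithm with $O(\sqrt n\log n)$ queries that finds an edge violation with probability at least $0.95$ whenever $I_f>3\sqrt n$.
\end{lemma}

Our subroutines have bounded \emph{expected} cost. Suppose a procedure makes at most $B$ queries in expectation on every $f$ with $I_f\le3\sqrt n$. To \emph{truncate} it is to stop it after $10B$ queries. By Markov's inequality, this lowers its success probability on such $f$ by at most $0.1$.

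\section{Edge scan}\label{sec:scan}

The subroutine $\Scan(x,S)$ is given in Figure~\ref{fig:scan}. Every edge it reports is bi-chromatic and contains $x$. Both endpoints of the edge have been queried, so we know whether it is monotone.

\begin{figure}[t]
\begin{framed}
\noindent Subroutine $\Scan(x,S)$

\smallskip
\noindent\textbf{Input:} Query access to $f$, a point $x\in\{0,1\}^n$ and a set $S\subseteq[n]$. Let $\ell=\lceil\log_2n\rceil$.

\noindent\textbf{Output:} A set of bi-chromatic edges $\{x,x^{(i)}\}$ with $i\in S$.
\begin{enumerate}
\item Let $T_0=S$, and for $k=1,\dots,\ell$ let $T_k$ be a subset of $T_{k-1}$ of rate $1/2$. Query $f(x)$ and each $f(x^{(T_k)})$. Let $J$ be the largest $k\in[\ell]$ with $f(x^{(T_k)})\ne f(x)$, or $0$ if there is none.
\item Give each $i\in S$ an independent uniform label in $\{0,1\}^\ell$. For $k\in[\ell]$, the \emph{blocks of level $k$} are the classes of $S$ under agreement of the first $k$ bits of the label. The blocks of level $\ell+1$ are the singletons. The \emph{children} of a block are the blocks of the next level that it contains.
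\item Visit every block of level $J+1$. To \emph{visit} a block $B$, query $f(x^{(B)})$. If $f(x^{(B)})\ne f(x)$, then report the edge $\{x,x^{(B)}\}$ if $B$ has level $\ell+1$, and visit all children of $B$ otherwise.
\end{enumerate}
\end{framed}
\caption{The edge scan.}\label{fig:scan}
\end{figure}

\begin{lemma}\label{lem:scan}
For every $f$ and every $S\subseteq[n]$:
\begin{enumerate}
\item If $x$ is uniform, $\Scan(x,S)$ makes $O((1+I(S))\log n)$ queries in expectation.
\item For every bi-chromatic edge $e=\{x,y\}$ with direction in $S$,
\[
\Pr[\Scan(x,S)\text{ reports }e]+\Pr[\Scan(y,S)\text{ reports }e]\ge 1/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1 makes $\ell+1$ queries. Level $J+1$ has at most $2^{J+1}$ blocks. Since $T_k$ is a subset of $S$ of rate $2^{-k}$, independent of $x$, inequality (\ref{eq:flip}) gives
\[
\E[2^{J+1}]\le 2+\sum_{k=1}^{\ell}2^{k+1}\Pr\big[f(x^{(T_k)})\ne f(x)\big]\le 2+2\ell\, I(S).
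\]
Every other visited block is a child of a block $B$ with $f(x^{(B)})\ne f(x)$. Call such a block \emph{active}, whether or not it is visited. The blocks of one level partition $S$, so by (\ref{eq:flip}) each level has at most $I(S)$ active blocks in expectation. A block of level less than $\ell$ has at most two children, and a block $B$ of level $\ell$ has $|B|$ children. Let $B_k(i)$ be the block of level $k$ that contains $i$. The expected number of children of active blocks of level $\ell$ is at most
\[
\E\Big[\sum_{B\text{ of level }\ell}|B|\,I(B)\Big]=\sum_{i\in S}\Inf_i\cdot\E\big[|B_\ell(i)|\big]\le 2I(S),
\]
because $2^\ell\ge n$. In total the expected number of queries is at most $\ell+3+4\ell\,I(S)$. This proves part 1.

For part 2, let $i$ be the direction of $e$. Let $J_x$ and $J_y$ be independent random variables, distributed as the value $J$ computed by Step 1 on the inputs $(x,S\setminus\{i\})$ and $(y,S\setminus\{i\})$ respectively.

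Consider $\Scan(x,S)$. With probability $1/2$ we have $i\notin T_1$, and conditioned on this event $J$ is distributed as $J_x$. Let $C_k=B_k(i)\setminus\{i\}$. The chain $C_1\supseteq\dots\supseteq C_\ell$ is independent of Step 1. It has the same distribution as the chain that Step 1 would draw from $S\setminus\{i\}$. Hence if $J'$ is the largest $k\in[\ell]$ with $f(y^{(C_k)})\ne f(y)$, or $0$ if there is none, then $J'$ is distributed as $J_y$.

Suppose that $J\ge J'$. For every $k$ with $J+1\le k\le\ell+1$ we then have
\[
f\big(x^{(B_k(i))}\big)=f\big(y^{(C_k)}\big)=f(y)\ne f(x),
\]
where the case $k=\ell+1$ holds because $C_{\ell+1}=\emptyset$. So all these blocks are visited and $e$ is reported. It follows that $\Scan(x,S)$ reports $e$ with probability at least $\frac12\Pr[J_x\ge J_y]$. Symmetrically, $\Scan(y,S)$ reports $e$ with probability at least $\frac12\Pr[J_y\ge J_x]$. The two bounds add up to at least $1/2$.
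\end{proof}

\section{Scores}\label{sec:scores}

Many edges are of little use if they share a few endpoints, since a random point will miss them all. We account for this by weighting the edges.

\begin{definition}[Feasible weights]
An assignment $w$ of weights in $[0,1]$ to the bi-chromatic edges of $f$ is \emph{feasible} if $\sum_{e\ni x}w(e)^2\le1$ for every point $x$. For a set $F$ of bi-chromatic edges we write $w(F)=2^{-n}\sum_{e\in F}w(e)$.
\end{definition}

\begin{definition}[Score vectors]
A vector $\nu\in\mathbb R_{\ge0}^n$ is a \emph{score vector} for $f$ if some feasible $w$ satisfies $w(E_i^+)\ge\nu_i$ and $w(E_i^-)\ge\nu_i$ for all $i\in[n]$.
\end{definition}

Let $F$ be a set of bi-chromatic edges with directions in $S$, and let $x$ be uniform. Summing part 2 of Lemma~\ref{lem:scan} over $F$ gives
\begin{equation}\label{eq:mass}
\E\big[\text{total weight of the edges of $F$ reported by }\Scan(x,S)\big]\ge w(F)/2.
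\end{equation}
This holds for any nonnegative weights, feasible or not.

\subsection{Plan for the proof of Theorem~\ref{thm:main}}

The distance of $f$ to unateness enters the analysis only through the following lemma, whose proof is in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:scores}
There is an absolute constant $\kappa>0$ such that for every $f$:
\begin{enumerate}
\item For each $H\subseteq[n]$, some score vector $\nu$ satisfies $\nu(H)\ge\kappa\, u_f(H)$.
\item If $f$ is $\eps$-far from monotone, some feasible $w$ satisfies $w(\bigcup_iE_i^-)\ge\kappa\eps$.
\end{enumerate}
\end{lemma}

By Lemmas~\ref{lem:high} and~\ref{lem:scores}, it is enough to find an edge violation in any $f$ that has $I_f\le3\sqrt n$ and a score vector with $\nu([n])\ge\kappa\eps$. The algorithm does not need to know $\nu$ or $w$.

\section{Main algorithm and its analysis}\label{sec:alg}

The algorithm combines three procedures, each of which is a sequence of edge scans.

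\subsection{Preparation: Finding collisions}

The procedure $\Collide(S,M)$ runs $\Scan(x,S)$ on $2M$ independent uniform points $x$, and looks for an edge violation among the reported edges.

\begin{lemma}\label{lem:collide}
$\Collide(S,M)$ makes $O(M(1+I(S))\log n)$ queries in expectation. If $\nu$ is a score vector with $M\|\nu_S\|_2\ge100$, it finds an edge violation with probability at least $0.95$.
\end{lemma}

\begin{proof}
The cost follows from Lemma~\ref{lem:scan}. Let $w$ be the feasible weights associated with $\nu$, and let $m=\nu_S/2$. Given a scan at a uniform point, define $U\in\mathbb R_{\ge0}^S$ as follows: $U_i$ is the weight of the reported edge in $E_i^+$, or $0$ if there is none. Define $V$ in the same way from $E_i^-$. Feasibility gives $\|U\|_2,\|V\|_2\le1$, and (\ref{eq:mass}) gives $\E[U_i],\E[V_i]\ge m_i$. After multiplying each coordinate by a suitable constant in $[0,1]$, we may assume $\E[U]=\E[V]=m$.

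Take $U^1,\dots,U^M$ from the first $M$ scans and $V^1,\dots,V^M$ from the other $M$. These vectors are independent. Put
\[
Z=\sum_{s,t\in[M]}\langle U^s,V^t\rangle,\qquad \lambda=M\|m\|_2\ge50.
\]
If $Z>0$ then an edge violation has been found, and $\E[Z]=\lambda^2$.

Two terms of $Z$ are independent unless they share an index. Since $0\le\langle U^s,V^t\rangle\le1$, we have $\E[\langle U^s,V^t\rangle^2]\le\|m\|_2^2$. For $t\ne t'$, using $0\le\langle U^s,m\rangle\le\|m\|_2$,
\[
\E\big[\langle U^s,V^t\rangle\langle U^s,V^{t'}\rangle\big]=\E\big[\langle U^s,m\rangle^2\big]\le\|m\|_2\,\E\big[\langle U^s,m\rangle\big]=\|m\|_2^3.
\]
The same bound holds for two terms that share only their second index. Hence $\Var[Z]\le\lambda^2+2\lambda^3$, and Chebyshev's inequality gives $\Pr[Z=0]\le\lambda^{-2}+2\lambda^{-1}<0.05$.
\end{proof}

\subsection{Preparation: Pruning}

The procedure $\Prune(S,M)$ starts with $L=S$ and repeats the following $M$ times. It runs $\Scan(x,L)$ at a fresh uniform point, stores the reported edges, and removes their directions from $L$. At the end it returns $L$, the set $R=S\setminus L$, and the orientation $a$ of $R$ for which the stored edge in direction $i$ lies in $E_i^{a_i}$.

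\begin{lemma}\label{lem:prune}
$\Prune(S,M)$ makes $O((M+|S|)\log n)$ queries in expectation, and the set $L$ that it returns satisfies $\E[I(L)]\le4|S|/M$.
\end{lemma}

\begin{proof}
Let $L_t$ be the set after $t$ rounds. Apply (\ref{eq:mass}) with unit weights and $F=E_i^+\cup E_i^-$. It shows that, whatever the past, a direction $i\in L_t$ is removed in the next round with probability at least $\Inf_i/4$. Therefore
\[
\sum_{t=0}^{M-1}\E[I(L_t)]\le\sum_{i\in S}\sum_{t=0}^{M-1}\Inf_i\,(1-\Inf_i/4)^t\le4|S|.
\]
The cost bound now follows from Lemma~\ref{lem:scan}. The second claim holds because $I(L_M)\le I(L_t)$ for every $t<M$.
\end{proof}

\subsection{Preparation: Checking an orientation}

Let $a$ be an orientation of a set $R$, and let $r\in(0,1]$. The procedure $\Chk(a,r,M)$ performs $M$ independent rounds. In each it draws a subset $R'\subseteq R$ of rate $r$ and a uniform point $x$, and runs $\Scan(x,R')$.

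\begin{lemma}\label{lem:check}
$\Chk(a,r,M)$ makes $O(M(1+rI(R))\log n)$ queries in expectation. For any feasible $w$, each round reports an edge of $\Bad(a)$ with probability at least
\[
\frac{r\cdot w(\Bad(a))}{8\big(1+r\sqrt{|R|}\big)}.
\]
\end{lemma}

\begin{proof}
The cost follows from Lemma~\ref{lem:scan} and $\E[I(R')]=rI(R)$. Let $\omega=w(\Bad(a))$, which we may assume is positive. Let $Y$ be the total weight of the edges of $\Bad(a)$ reported in one round. Applying (\ref{eq:mass}) for each $R'$ and averaging gives $\E[Y]\ge r\omega/2$.

For $i\in R$, let $v_i(x)$ be the weight of $\{x,x^{(i)}\}$ if this edge is in $\Bad(a)$, and $0$ otherwise. Then $Y\le\sum_{i\in R'}v_i(x)$ and $\E_x[\|v(x)\|_1]=2\omega$. Also $v_i(x)\le1$, and feasibility gives $\|v(x)\|_1\le\sqrt{|R|}$. So
\[
\E[Y^2]\le\E_x\big[r\|v(x)\|_2^2+r^2\|v(x)\|_1^2\big]\le 2r\omega\big(1+r\sqrt{|R|}\big).
\]
The lemma follows from $\Pr[Y>0]\ge\E[Y]^2/\E[Y^2]$.
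\end{proof}

\subsection{Cases of the main algorithm}

Set
\[
\eta=\kappa\eps,\qquad p=\min\big\{1,(n\eps^2)^{-1/3}\big\},\qquad Q=\frac{\sqrt{n/p}}{\eps}=\max\left\{\Big(\frac n\eps\Big)^{2/3},\frac{\sqrt n}{\eps}\right\}.
\]
Note that $pn=\min\{n,(n/\eps)^{2/3}\}$, so $1\le pn\le Q$. The algorithm appears in Figure~\ref{fig:main}. It rejects only when it holds an edge violation, so it accepts every unate function.

\begin{figure}[t]
\begin{framed}
\noindent Algorithm \textsc{Test-Unate}

\smallskip
\noindent\textbf{Input:} Query access to $f$ and $\eps\in(0,1)$. Let $M_0=\lceil1000/(\eta\sqrt p)\rceil$ and $M=\lceil2000\,Q/\kappa\rceil$.

\noindent\textbf{Output:} ``Unate'' or ``non-unate.''
\begin{enumerate}
\item Run the algorithm of Lemma~\ref{lem:high}.
\item Run $\Collide([n],M_0)$.
\item Draw $S\subseteq[n]$ of rate $p$, and let $(L,R,a)$ be the output of $\Prune(S,M)$.
\item Run $\Collide(L,M)$.
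\item Run $\Chk(a,1/\sqrt{pn},M)$.
\end{enumerate}
Truncate Steps 2--5, taken together, at $O(Q\log n)$ queries. Output ``non-unate'' if the edges found contain an edge violation, and ``unate'' otherwise.
\end{framed}
\caption{The unateness tester.}\label{fig:main}
\end{figure}

\begin{lemma}[Query complexity]\label{lem:cost}
If $I_f\le3\sqrt n$, then Steps 2--5, without truncation, make $O(Q\log n)$ queries in expectation.
\end{lemma}

\begin{proof}
We have $M_0=O(Q/\sqrt n)$, so Step 2 costs $O(Q\log n)$. Since $\E[|S|]=pn\le Q$, Lemma~\ref{lem:prune} shows that Step 3 costs $O(Q\log n)$ and that $\E[I(L)]\le4pn/M=O(1)$. The latter bounds the cost of Step 4 by $O(Q\log n)$. For Step 5, note that $\E[I(R)]\le\E[I(S)]\le3p\sqrt n$. Thus $\E[I(R)]/\sqrt{pn}\le3$, and Lemma~\ref{lem:check} applies.
\end{proof}

Now let $f$ be $\eps$-far from unate. If $I_f>3\sqrt n$, Step 1 succeeds with probability at least $0.95$. So assume $I_f\le3\sqrt n$. By Lemma~\ref{lem:scores}, and after scaling down, $f$ has a score vector $\nu$ with $\nu([n])=\eta$. Let $w$ be its feasible weights. We show in two cases that Steps 2--5, without truncation, find an edge violation with probability at least $0.87$. Truncation leaves at least $0.77$, which proves Theorem~\ref{thm:main}.

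\subsection{Case 1: $\|\nu\|_2\ge\eta\sqrt p/10$}

Here $M_0\|\nu\|_2\ge100$. By Lemma~\ref{lem:collide}, Step 2 finds an edge violation with probability at least $0.95$.

\subsection{Case 2: $\|\nu\|_2<\eta\sqrt p/10$}

The random variable $\nu(S)$ has mean $p\eta$ and variance at most $p\|\nu\|_2^2<(p\eta)^2/100$. By the inequalities of Chebyshev and Markov, with probability at least $0.92$ we have both
\[
\nu(S)\ge p\eta/2\qquad\text{and}\qquad|S|\le25pn.
\]
Fix such an $S$ and any outcome of $\Prune$. Since $S=L\cup R$, at least one of $\nu(L)$ and $\nu(R)$ is at least $p\eta/4$.

If $\nu(L)\ge p\eta/4$, then by Cauchy--Schwarz
\[
\|\nu_L\|_2\ge\frac{p\eta/4}{5\sqrt{pn}}=\frac{\kappa}{20Q}.
\]
So $M\|\nu_L\|_2\ge100$, and Step 4 succeeds with probability at least $0.95$.

If $\nu(R)\ge p\eta/4$, then $w(\Bad(a))\ge\nu(R)\ge p\eta/4$, no matter which orientation $a$ was returned. By Lemma~\ref{lem:check}, each round of Step 5 reports an edge of $\Bad(a)$ with probability at least
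\[
\frac{p\eta/4}{48\sqrt{pn}}=\frac{\kappa}{192\,Q}.
\]
Such an edge forms an edge violation with the edge that $\Prune$ stored in the same direction. All $M$ rounds fail with probability at most $e^{-10}$.

Altogether the success probability is at least $0.92\cdot0.95>0.87$, as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}

Let $a$ be the all-plus orientation of $[n]$. Run the algorithm of Lemma~\ref{lem:high}, and then run $\Chk(a,1/\sqrt n,\lceil48\sqrt n/(\kappa\eps)\rceil)$, truncated. Reject if an anti-monotone edge is seen. A monotone function is never rejected.

Let $f$ be $\eps$-far from monotone. If $I_f>3\sqrt n$, the first step finds an edge violation, and hence an anti-monotone edge, with probability at least $0.95$. Otherwise $\Chk$ has expected cost $O(\sqrt n\log n/\eps)$. By part 2 of Lemma~\ref{lem:scores} and Lemma~\ref{lem:check}, each of its rounds succeeds with probability at least $\kappa\eps/(16\sqrt n)$. So the tester rejects with probability at least $1-e^{-3}-0.1>2/3$. \qed

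\section{Proof of Lemma~\ref{lem:scores}}\label{sec:proof}

An \emph{assignment} of a set of edges is a map $\chi$ that sends each edge to one of its two endpoints. We use the following inequality. It was proved in \cite[Theorem 1.9]{KMS18} with a logarithmic loss, which was removed in \cite{PRW22}. Both papers describe an assignment as a red/blue coloring of the edges.

\begin{theorem}[{\cite[Theorem 2.9 of the arXiv version]{PRW22}}]\label{thm:kms}
There is an absolute constant $c_0>0$ such that the following holds for all $n$. If $f\colon\{0,1\}^n\to\{0,1\}$ has distance $\eps$ to monotonicity and $\chi$ is any assignment of its anti-monotone edges, then $\sum_x\sqrt{|\chi^{-1}(x)|}\ge c_0\,\eps\,2^n$.
\end{theorem}

Let $a$ be an orientation of $H$, and let $\chi$ be an assignment of $\Bad(a)$. Apply Theorem~\ref{thm:kms} to each restriction $f_\rho$, with the variables having $a_i=-$ negated. Summing over $\rho$ and using (\ref{eq:restrict}), we get
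\begin{equation}\label{eq:tal}
\sum_x\sqrt{|\chi^{-1}(x)|}\ge c_0\,D_f(a)\,2^n.
\end{equation}
We now dualize (\ref{eq:tal}) over orientations and assignments simultaneously. (A related view of such inequalities, through routing problems, appears in \cite{CS24}.)

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Let $\kappa=c_0/4$. For part 1, let $\mathcal A$ be the set of all orientations of $H$. For part 2, let $H=[n]$ and let $\mathcal A$ contain only the all-plus orientation. Put $\Delta=\min_{a\in\mathcal A}D_f(a)$.

Consider the following zero-sum game. The maximizer picks $z=(z_x)_{x\in\{0,1\}^n}$, where $z_x\in\mathbb R_{\ge0}^n$ and $\|z_x\|_2\le1$. The minimizer picks $a\in\mathcal A$ and an assignment $\chi$ of $\Bad(a)$. Writing $i(e)$ for the direction of $e$, the payoff is
\[
\Phi(z;a,\chi)=\sum_{e\in\Bad(a)}z_{\chi(e),\,i(e)}.
\]

Fix any distribution over pairs $(a,\chi)$. Let $\pi_{x,i}$ be the probability that $\{x,x^{(i)}\}$ lies in $\Bad(a)$ and is assigned to $x$. The expected payoff of $z$ is $\sum_x\langle z_x,\pi_x\rangle$, so the best response earns $\sum_x\|\pi_x\|_2$.

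For each $i\in H$ let $a_i^*$ be a most likely value of $a_i$. In both parts, $a^*\in\mathcal A$. An edge $\{x,y\}\in\Bad(a^*)$ in direction $i$ lies in $\Bad(a)$ exactly when $a_i=a_i^*$, so $\pi_{x,i}+\pi_{y,i}\ge1/2$. Let $\chi^*$ assign this edge to an endpoint whose value is at least $1/4$. Then by (\ref{eq:tal}),
\[
\sum_x\|\pi_x\|_2\ge\frac14\sum_x\sqrt{|(\chi^*)^{-1}(x)|}\ge\kappa\Delta2^n.
\]

The maximizer's strategies form a compact convex set, the minimizer has finitely many pure strategies, and $\Phi$ is linear in $z$. By the minimax theorem, a single $z$ satisfies $\Phi(z;a,\chi)\ge\kappa\Delta2^n$ for all $(a,\chi)$. For each bi-chromatic edge $e=\{x,y\}$ in direction $i$, set $w(e)=\min\{z_{x,i},z_{y,i}\}$. These weights are feasible. Letting $\chi$ pick the endpoint that attains the minimum, we obtain
\[
w(\Bad(a))\ge\kappa\Delta\qquad\text{for every }a\in\mathcal A.
\]
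This proves part 2. For part 1, let $\nu_i=\min\{w(E_i^+),w(E_i^-)\}$, and choose $a$ so that $w(E_i^{-a_i})=\nu_i$ for each $i\in H$. Then $\nu(H)=w(\Bad(a))\ge\kappa\,u_f(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Throughout this section $n$ is sufficiently large. We use two known lower bounds as black boxes. Both hold for adaptive testers with two-sided error.

\begin{theorem}[{\cite[Theorem 2 of the full version]{CWX17a}}]\label{thm:cwx}
For some constant $\eps_0>0$, every $\eps_0$-tester for unateness on $N$ variables makes $\Omega(N^{2/3}/\log^3N)$ queries.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{CCCPS25}}]\label{thm:cccps}
For every constant $c>0$ there is a constant $\eps_c\in(0,1)$ such that every $\eps_c$-tester for monotonicity on $N$ variables makes $\Omega(N^{1/2-c})$ queries.
\end{theorem}

Both reductions use the familiar device of placing many functions on the middle layer of a small cube. Let $b\ge2$ be even, and let $K=\binom b{b/2}\ge2^b/\sqrt{2b}$. Let $h=(h_z)$ be a family of Boolean functions on a common cube, indexed by the $K$ strings $z\in\{0,1\}^b$ of weight $b/2$. Define
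\[
\Sel[h](z,y)=\begin{cases}0&\text{if }|z|<b/2,\\ h_z(y)&\text{if }|z|=b/2,\\ 1&\text{if }|z|>b/2.\end{cases}
\]
This function is non-decreasing in the bits of $z$. So it is unate if the $h_z$ are all $a$-monotone for one orientation $a$ of the $y$-variables, and it is monotone if they are all monotone. Conversely, its distance to unateness is at least
\begin{equation}\label{eq:sel}
\min_a\ 2^{-b}\sum_zD_{h_z}(a),
\end{equation}
and its distance to monotonicity is at least the value of this expression at the all-plus orientation.

\subsection{Random sets of variables retain distance}

To prove part 1 we test a function of about $n/\eps$ variables by looking at about $n$ of them. The first lemma is a dimension reduction for blocks of variables. Its proof uses the shifting operator of \cite{GGLRS00}.

\begin{lemma}\label{lem:subadd}
For any sets $S_1,\dots,S_k$ of variables, $u_f(S_1\cup\dots\cup S_k)\le2\sum_ju_f(S_j)$.
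\end{lemma}

\begin{proof}
Since $u_f$ is monotone under inclusion, we may assume that the sets are disjoint. After negating variables, we may also assume that each $u_f(S_j)$ is attained by the all-plus orientation.

Let $\sigma_i$ sort the two values on each edge in direction $i$ into non-decreasing order. This operator does not increase the distance between two functions. It fixes every function that is non-decreasing in $i$, and its output is non-decreasing in $i$. It also preserves being non-decreasing in any other variable, because minima and maxima do.

Let $\tau_j$ be the composition of the $\sigma_i$ with $i\in S_j$, in any order. Let $g_j$ be a function nearest to $f$ that is non-decreasing in all of $S_j$. Then
\[
\dist(f,\tau_jf)\le\dist(f,g_j)+\dist(\tau_jg_j,\tau_jf)\le2u_f(S_j).
\]
The function $\tau_1\cdots\tau_kf$ is non-decreasing in every variable of the union, and
\[
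\dist(f,\tau_1\cdots\tau_kf)\le\sum_j\dist(\tau_1\cdots\tau_{j-1}f,\ \tau_1\cdots\tau_jf)\le\sum_j\dist(f,\tau_jf).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $f\colon\{0,1\}^N\to\{0,1\}$ be $\eps_0$-far from unate and let $\delta\in(0,1)$. Put $k=\lceil(4/\delta)\ln(2N)\rceil$ and $\theta=\eps_0/(4k)$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] A subset $S\subseteq[N]$ of rate $\delta$ has $u_f(S)\ge\theta$ with probability at least $1/2$.
\item[(b)] Some $H\subseteq[N]$ with $|H|\le16/\delta$ has $u_f(H)\ge\eps_0/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails, so the event $\mathcal F=\{u_f(S)<\theta\}$ has probability more than $1/2$. Let $H$ be the set of $i$ with $\Pr[i\in S\text{ and }\mathcal F]<\delta/4$. The variable $X=|S\cap H|$ has mean $\mu=\delta|H|$ and variance at most $\mu$. Hence
\[
\mu/2-\mu/4\le\E\big[(\mu-X)\mathbf 1_{\mathcal F}\big]\le\sqrt\mu,
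\]
which gives $|H|\le16/\delta$.

Draw $k$ independent copies of $S$ and keep those that satisfy $\mathcal F$. A given $i\notin H$ lies in none of the kept sets with probability at most $(1-\delta/4)^k\le1/(2N)$. So $[N]\setminus H$ can be covered by at most $k$ sets, each with $u_f<\theta$. Lemma~\ref{lem:subadd} now gives $\eps_0\le2u_f(H)+2k\theta$, that is, $u_f(H)\ge\eps_0/4$.
\end{proof}

\subsection{Part 1: $\eps\ge n^{-1/2}$}

Let $\mathcal T$ be a $q$-query $\eps$-tester for unateness on $n$ variables. By repetition, which changes $q$ by a constant factor, we may assume that its error probability is at most $0.01$. If $\log^{-13}n\le\eps\le\eps_0$, the claim follows directly from Theorem~\ref{thm:cwx}. So assume $n^{-1/2}\le\eps<\log^{-13}n$, and set
\[
N=\left\lfloor\frac{n}{\eps\log^{13}n}\right\rfloor,\qquad\delta=\frac n{4N}.
\]
Then $n\le N\le n^{3/2}/\log^{13}n$ and $(\eps\log^{13}n)/4\le\delta\le1/4$. Let $\theta=\Theta(\delta/\log n)$ be as in Lemma~\ref{lem:dichotomy}. Let $b=O(\log n)$ be the least even number for which $K\ge8n/\theta$. We build an $\eps_0$-tester for $f\colon\{0,1\}^N\to\{0,1\}$ as follows.
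\begin{enumerate}
\item Run the algorithm of Lemma~\ref{lem:high}, and then a truncated $\Collide([N],\lceil1600/(\kappa\eps_0\sqrt\delta)\rceil)$. Reject if an edge violation is found.
\item Repeat three times. Draw $S\subseteq[N]$ of rate $\delta$, and skip this repetition if $|S|>n/2$. For each $z$, let $h_z=f_{\rho_z}$ for an independent uniform $\rho_z\in\{0,1\}^{[N]\setminus S}$. Run $\mathcal T$ on $\Sel[h]$, padded with dummy variables to have $n$ variables. Reject if $\mathcal T$ rejects.
\item Otherwise accept.
\end{enumerate}
Padding does not change the distance to unateness, and each query of $\mathcal T$ costs at most one query to $f$. If $f$ is unate, its restrictions share one orientation of $S$. So $\Sel[h]$ is unate, and we reject with probability at most $0.03$.

Now let $f$ be $\eps_0$-far from unate, and apply Lemma~\ref{lem:dichotomy}. Suppose first that (b) holds. By Lemma~\ref{lem:scores} and Cauchy--Schwarz, $f$ has a score vector with $\|\nu\|_2\ge\kappa\eps_0\sqrt\delta/16$. By Lemmas~\ref{lem:high} and~\ref{lem:collide}, Step 1 rejects with probability at least $0.85$.

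Suppose next that (a) holds. With probability at least $1/2-o(1)$, the set $S$ has $|S|\le n/2$ and $u_f(S)\ge\theta$. Fix such an $S$ and an orientation $a$ of it. By (\ref{eq:restrict}), the values $D_{h_z}(a)$ are independent, lie in $[0,1]$, and have mean at least $\theta$. By the Chernoff bound, their sum is below $K\theta/2$ with probability at most $e^{-K\theta/8}\le e^{-n}$. Take a union bound over the at most $2^{n/2}$ orientations and apply (\ref{eq:sel}). With probability $1-o(1)$, the distance of $\Sel[h]$ to unateness is at least
\[
2^{-b}\cdot\frac{K\theta}{2}\ge\frac{\theta}{2\sqrt{2b}}=\Omega\left(\frac{\delta}{\log^{3/2}n}\right),
\]
which exceeds $\eps$. So each repetition rejects with probability at least $0.4$, and Step 2 rejects with probability at least $1-0.6^3>2/3$.

Step 2 makes at most $3q$ queries. The number of queries in Step 1 is
\[
O\big(\sqrt{N/\delta}\,\log N\big)=O\left(N^{2/3}\cdot\frac{N^{1/3}\log n}{\sqrt n}\right)=O\left(\frac{N^{2/3}}{\log^{10/3}n}\right)=o\left(\frac{N^{2/3}}{\log^3N}\right).
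\]
Theorem~\ref{thm:cwx} therefore forces $q=\Omega(N^{2/3}/\log^3N)=\Omega\big((n/\eps)^{2/3}/\log^{12}n\big)$. \qed

\subsection{Part 2: Monotonicity, and unateness for $\eps\le n^{-1/2}$}

\paragraph{Monotonicity.} This is a standard direct-sum argument. Let $2^{-n/2}\le\eps\le\eps_c/4$, and let $b$ be the largest even number with $2^{-b}\eps_c\ge\eps$. Then $2\le b\le n/2$ and $K=\Omega\big(1/(\eps\sqrt{\log(1/\eps)})\big)$. Let $\mathcal T$ be a $q$-query $\eps$-tester for monotonicity on $n$ variables, with error probability at most $0.1$.

Fix any distribution over functions of $n-b$ variables, each of which is monotone or $\eps_c$-far from monotone. Let $\mathcal M$ be this distribution conditioned on being monotone. (If that event has probability zero, let $\mathcal M$ be any distribution on monotone functions.) Run $\mathcal T$ on $\Sel[h]$ with all $h_z$ drawn independently from $\mathcal M$. Some index $z^*$ receives at most $q/K$ queries in expectation.

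Given an input $g$, set $h_{z^*}=g$, draw the other $h_z$ from $\mathcal M$, and simulate $\mathcal T$ on $\Sel[h]$. Reject if $\mathcal T$ rejects or tries to make more than $10q/K$ queries to $g$. When $g\sim\mathcal M$, this rejects with probability at most $0.2$. When $g$ is $\eps_c$-far from monotone, $\Sel[h]$ is $\eps$-far from monotone, so it rejects with probability at least $0.9$.

Thus every input distribution admits an algorithm with at most $10q/K$ queries and error at most $0.2$. By Yao's minimax principle, there is an $\eps_c$-tester on $n-b\ge n/2$ variables with that many queries. Theorem~\ref{thm:cccps} gives $q=\Omega(Kn^{1/2-c})$, as required.

\paragraph{Unateness.} Let $\mathrm{Maj}$ be the majority function on $n-2$ variables, with ties broken to $0$. Each variable has $\Omega(2^n/\sqrt n)$ monotone edges, and these edges are disjoint. So for some constant $\gamma\in(0,1)$, we have $D_{\mathrm{Maj}}(a)\ge4\gamma/\sqrt n$ for every orientation $a$ other than all-plus.

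Let $2^{-n/2}\le\eps\le\gamma/\sqrt n$. Given $g$ on $n-2$ variables, take $b=2$, $h_{01}=g$ and $h_{10}=\mathrm{Maj}$. If $g$ is monotone, so is $\Sel[h]$. If $g$ is $4\eps$-far from monotone, then (\ref{eq:sel}) shows that $\Sel[h]$ is $\eps$-far from unate. Hence an $\eps$-tester for unateness on $n$ variables gives a $4\eps$-tester for monotonicity on $n-2$ variables, and the previous bound applies.

Finally, if $\gamma/\sqrt n<\eps\le1/\sqrt n$, an $\eps$-tester is also an $n^{-1/2}$-tester. By part 1 it makes $\Omega(n/\log^{12}n)$ queries, which is more than the claimed bound. \qed

\appendix

\section{Functions of high influence}\label{app:high}

We prove Lemma~\ref{lem:high}. The argument follows \cite{CWX17b}, which combines a Fourier estimate from \cite{KMS18} with the tester of \cite{CS16}. We include it to obtain a single logarithmic factor.

Let $\mu_i^\pm=2|E_i^\pm|/2^n$ be the probability that a uniform edge in direction $i$ lies in $E_i^\pm$, and let $m_i=\min\{\mu_i^+,\mu_i^-\}\le1/2$. We have $\mu_i^++\mu_i^-=\Inf_i$ and
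\[
\mu_i^+-\mu_i^-=\E_x\big[(2f(x)-1)(2x_i-1)\big].
\]
By Parseval's identity and Cauchy--Schwarz, $\sum_i|\mu_i^+-\mu_i^-|\le\sqrt n$. So $I_f>3\sqrt n$ implies $\sum_im_i\ge(I_f-\sqrt n)/2>\sqrt n$.

For each power of two $k\le4\sqrt n$, the algorithm repeats the following trial $\lceil24\sqrt n/k\rceil$ times: pick a uniform direction and query $2k$ independent uniform edges in it. Each value of $k$ costs $O(\sqrt n)$ queries, so the total is $O(\sqrt n\log n)$.

Let $P_k$ be the fraction of directions with $m_i\ge1/k$. A trial in such a direction finds an edge violation with probability at least $1-2e^{-2}>1/2$. Every $i$ with $m_i\ge1/(2\sqrt n)$ satisfies $1/k\le m_i<2/k$ for one of our values of $k$. Hence
\[
\frac1{\sqrt n}<\frac1n\sum_im_i\le\frac1{2\sqrt n}+\sum_k\frac{2P_k}{k},
\]
which gives $\sum_kP_k/k\ge1/(4\sqrt n)$. The probability that all trials fail is therefore at most
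\[
\exp\left(-\sum_k\frac{24\sqrt n}{k}\cdot\frac{P_k}{2}\right)\le e^{-3}<0.05.
\]
This proves the lemma. \qed

\end{document}
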